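\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\newcommand\ex{{\mathrm{ex}}}

\title{A short proof of the almost linear bound for edge-ordered forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kucheriya and Tardos proved that every edge-ordered forest of order chromatic number 2 has extremal function $n2^{O(\sqrt{\log n})}$, settling a conjecture of Gerbner et al. We give a short, deterministic and self-contained proof of this bound. It consists of one greedy embedding and one induction.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices that contains no copy of a fixed forest has $O(n)$ edges. This basic fact of Tur\'an-type extremal graph theory becomes much more delicate when the edges are ordered and copies have to respect the order. The extremal theory of such graphs was developed by Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV}, whose terminology we follow.

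\begin{definition}
An \emph{edge-ordered graph} is a finite simple graph whose edges are linearly ordered. For edge-ordered graphs $G$ and $H$, we say that $G$ \emph{contains} $H$ if some injection $V(H)\to V(G)$ takes edges to edges and preserves their order. If there is no such injection, $G$ \emph{avoids} $H$. When $H$ has an edge, its \emph{extremal function} $\ex_<(n,H)$ is the largest size of the edge set of an $n$-vertex edge-ordered graph avoiding $H$.
\end{definition}

\begin{definition}
The \emph{order chromatic number} of $H$ is the least chromatic number of a finite graph all of whose edge-orderings contain $H$ (or infinity, if there is no such graph). A vertex of an edge-ordered graph is \emph{close} if its edges form an interval of the edge-order.
\end{definition}

Forests of order chromatic number 2 are characterized in \cite{GMNPTV} in terms of close vertices. We need only the easy direction.

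\begin{lemma}[\cite{GMNPTV}]\label{close}
If $H$ has order chromatic number 2, then it has a proper 2-coloring with a color class consisting of close vertices.
\end{lemma}

\begin{proof}
Take a bipartite graph all of whose edge-orderings contain $H$. List its edges vertex by vertex along one of its sides, so that this side consists of close vertices. A copy of $H$ in this edge-ordering inherits the required coloring.
\end{proof}

If $H$ has a cycle or has order chromatic number above 2, then $\ex_<(n,H)=\Omega(n^c)$ for some $c>1$, see \cite{GMNPTV,KT}. Gerbner et al.\ conjectured that all other extremal functions are $n^{1+o(1)}$. Kucheriya and Tardos confirmed this with the following theorem, which we prove again here. All logarithms are binary.

\begin{theorem}[Kucheriya and Tardos \cite{KT}]\label{main}
Every edge-ordered forest $H$ of order chromatic number 2 satisfies
$$\ex_<(n,H)\le n\cdot2^{O(\sqrt{\log n})}.$$
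\end{theorem}

The bound has the right shape: for every $c>0$, Janzer, Janzer, Methuku and Tardos \cite{JJMT} found an edge-ordered tree of order chromatic number 2 with extremal function $\Omega(n2^{c\sqrt{\log n}})$. They build on the construction with which Pettie and Tardos \cite{PeT} refuted a conjecture of Pach and Tardos \cite{PT} on 0-1 matrices. For matrices, an almost linear upper bound was proved for a large class of acyclic patterns by Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW}, and recently for all of them by Gishboliner and Li \cite{GL}.

The only earlier proof of Theorem~\ref{main} we know of is the one in \cite{KT}. It assigns weights to subgraphs and embeds $H$ leaf by leaf in a subgraph of large weight. It then cuts the edge-order at random thresholds, separates the vertices into tame and wild ones, extracts a small dense subgraph, and solves a recursion in two parameters. Our proof uses no weights, randomness or density increment. We cut the edge-order into equal blocks, delete a few edges so that every vertex meets only a bounded number of blocks, and apply induction to each block.

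Several of the ideas come from earlier work. Embedding the stars of $H$ in prescribed intervals, setting aside the first and last few edges at each vertex, and recursing into intervals of the edge-order are all from \cite{KT}. In particular, our Lemma~\ref{delete} is equivalent, up to the constant, to their Corollary~2.2, though we prove it more directly. Running through all $k$-tuples of blocks is a familiar device for matrices \cite{MT,KTTW}. The closest instance is the lemma on splitting neighborhoods in \cite{GL} (Lemma~4.1 in the version proving the bound $n^{1+O(1/\log\log n)}$). There a vertex class is split repeatedly, and the edges outside each vertex's heaviest blocks are counted by summing over tuples of blocks. Our contribution is the deletion formulation, its short proof, and the resulting one-line recursion. No result of these papers is assumed below.

Section~\ref{sec:step} contains the deletion step, Theorem~\ref{step}. In Section~\ref{sec:proof} we derive Theorem~\ref{main} from it, and in Section~\ref{sec:remarks} we comment on the constants.

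\section{The deletion step}\label{sec:step}

The following theorem makes the blocks of a graph avoiding $H$ nearly vertex-disjoint at the cost of linearly many edges.

\begin{theorem}\label{step}
Let $H$ be a properly 2-colored edge-ordered forest on $\ell$ vertices, in which one color class consists of $k\ge1$ close, non-isolated vertices. Let $G$ be an $n$-vertex edge-ordered graph avoiding $H$, with its edge-order cut into $b$ possibly empty intervals, called \emph{blocks}. Then we can delete at most $3\ell b^kn$ edges of $G$ so that every vertex is incident to edges of at most $k-1$ blocks.
\end{theorem}

Fix $H$ and $G$ as in the theorem. Call the $k$ vertices of the given class \emph{left} vertices, and the others \emph{right} vertices. The stars of the left vertices divide the edge-order of $H$ into $k$ intervals. Let $w_i$ be the center of the $i$-th of these stars.

We may assume that $H$ is a tree. Otherwise, join $w_1$ to one right vertex in each of the other components, and put the new edges at the start of the order. The left vertices stay close, and $G$ avoids the resulting tree as well.

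For sets of edges, we write $E<E'$ if every edge of $E$ precedes every edge of $E'$.

\begin{lemma}\label{delete}
Given sets $E_1<\dots<E_k$ of edges of $G$, we can delete at most $3k\ell n$ edges of $G$ so that no vertex is incident to edges of all $k$ sets.
\end{lemma}

\begin{proof}
Root $H$ at a right vertex $r$, and list the left vertices as $u_1,\dots,u_k$ in order of non-decreasing distance from $r$. Relabel the sets accordingly: put $F_j=E_i$ if $u_j=w_i$.

We define vertex sets $V(G)=U_k\supseteq U_{k-1}\supseteq\dots\supseteq U_0$. Given $U_j$, let every vertex $x$ of $G$ \emph{mark} the first $\ell$ and the last $\ell$ of the edges of $F_j$ that join $x$ to a vertex of $U_j$ (all of them, if there are fewer than $2\ell$). Let $U_{j-1}$ consist of the vertices of $U_j$ incident to at least $\ell$ unmarked edges of $F_j$.

For each $j$, delete the edges of $F_j$ incident to $U_j\setminus U_{j-1}$. At most $2\ell n$ of them are marked and at most $\ell n$ are unmarked, so we delete at most $3k\ell n$ edges in total. Every vertex outside $U_0$ loses all its edges in some $F_j$. It remains to show that $U_0$ is empty.

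Suppose it is not, and map $r$ to a vertex of $U_0$. For $j=1,\dots,k$ in turn, we map $u_j$ and its children to unused vertices of $G$, with the children going into $U_j$, as follows.

The parent of $u_j$ is $r$ or a child of one of $u_1,\dots,u_{j-1}$, so it is already mapped to some $v\in U_{j-1}$. Fewer than $\ell$ vertices have been used, so there is an unmarked edge $vx\in F_j$ with $x$ unused. Map $u_j$ to $x$. The edge $vx$ joins $x$ to $U_j$, yet $x$ did not mark it. Hence, among the edges of $F_j$ joining $x$ to $U_j$, at least $\ell$ precede $vx$ and at least $\ell$ follow it. As $H$ has only $\ell$ vertices, each of these two groups has enough unused endpoints for all the children of $u_j$. We can therefore place the children in $U_j$ so that the star of $u_j$ is mapped into $F_j$ in the correct order.

In the end, for every $i$, the star of $w_i$ is mapped into $E_i$ in the correct order. Since $E_1<\dots<E_k$, we have found a copy of $H$ in $G$, a contradiction.
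\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Apply Lemma~\ref{delete} to each of the $\binom bk$ choices of $k$ blocks, and delete all the edges it selects. This removes at most $\binom bk3k\ell n\le3\ell b^kn$ edges and leaves no vertex incident to edges of $k$ different blocks.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Color $H$ as in Lemma~\ref{close}, and move any isolated vertices of the close class to the other class. Then Theorem~\ref{step} applies to $H$ with suitable $k$ and $\ell$. Fix a positive integer $b$ and put $C=3\ell b^k$. We show by induction on $t\ge0$ that every edge-ordered graph with $n$ vertices and $m$ edges that avoids $H$ satisfies
\begin{equation}\label{claim}
m\le b^t\quad\Longrightarrow\quad m\le Ck^tn.
\end{equation}

This is trivial for $t=0$. For $t\ge1$, cut the edge-order into $b$ blocks of at most $b^{t-1}$ edges each, and delete at most $Cn$ edges as in Theorem~\ref{step}. The remaining edges of the $i$-th block, together with their endpoints, form a graph that avoids $H$. If this graph has $n_i$ vertices, then $\sum_in_i\le(k-1)n$. By the inductive hypothesis,
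$$m\le Cn+\sum_{i=1}^bCk^{t-1}n_i\le Cn+Ck^{t-1}(k-1)n\le Ck^tn,$$
which proves (\ref{claim}).

Finally, let $s=\lceil\sqrt{\log n}\,\rceil$, and take $b=2^s$ and $t=2s$. Then $b^t\ge n^2$, so (\ref{claim}) applies to every $n$-vertex graph avoiding $H$ and gives
$$\ex_<(n,H)\le3\ell\,(2^kk^2)^s\,n=n\cdot2^{O(\sqrt{\log n})}.$$
This completes the proof of Theorem~\ref{main}.\qed

\section{Concluding remarks}\label{sec:remarks}

The shorter argument loses nothing in the exponent. For $k,m\ge2$, put $\beta=\sqrt{(\log k)(\log m)/k}$ and use (\ref{claim}) with $b=\lceil2^\beta\rceil$ and $t=\lceil(\log m)/\beta\rceil$. This gives
$$m\le3\ell k2^k\cdot2^{2\sqrt{k\log k\log m}}\,n.$$
By Theorem~\ref{main} we have $\sqrt{\log m}\le\sqrt{\log n}+O(1)$, and therefore
$$\ex_<(n,H)=O\left(n2^{c\sqrt{\log n}}\right)\qquad\text{with }c=2\sqrt{k\log k}.$$
For every $k\ge2$ this is smaller than the constant $\sqrt{\frac92(k-1)\log(4k-4)}$ obtained, without optimization, in \cite{KT}. By the lower bound of \cite{JJMT}, no constant independent of $H$ works. It would be interesting to determine how fast the best constant grows with $k$.

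For $k=2$, the blocks are vertex-disjoint after the deletion. With $b=2$, the same induction then shows that $m\le2^t$ implies $m\le(12\ell t+1)n$. Thus $\ex_<(n,H)=O(n\log n)$ whenever $H$ has two left vertices.

\end{document}
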